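\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Sylvester-Gallai for concurrent complex lines]{A Short Proof of the Sylvester-Gallai Theorem for Concurrent Complex Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen proved that a finite non-collinear subset of $\CC^2$ covered by $m$ concurrent lines has an ordinary line whenever one of the $m$ lines carries more than $m-2$ of its points, the common point excluded. His proof applies Green's identity to an auxiliary convex function. We give a short proof with no auxiliary function, no calculus and no general position argument. It consists of adding inequalities in the lexicographic order on $\CC$.
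\end{abstract}

\maketitle

\section{Introduction}

A line is \textit{ordinary} for a finite point set if it contains exactly two of the points. By the Sylvester-Gallai theorem, every finite non-collinear subset of $\RR^2$ has an ordinary line. In the complex plane there are finite non-collinear sets with none, called \textit{Sylvester-Gallai configurations}. The best known are the Fermat configurations, which have $n\geq 3$ points on each side of a triangle. The case $n=3$ is the Hesse configuration.

Several restrictions on such sets are known. Hirzebruch's inequality \cite{H} forces a line with exactly three points, and Kelly \cite{K} used it to show that a complex configuration without ordinary lines must be planar. See \cite{KL} for recent elementary work in this direction. A different kind of restriction concerns the lines on which a configuration can lie. It begins with the following result from \cite{KN}.

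\begin{theorem}[Kelly \& Nwankpa]\label{three}
Three concurrent lines cannot cover a complex Sylvester-Gallai configuration.
\end{theorem}

De Zeeuw \cite{Z} raised the case of four lines, and Cohen \cite{C} settled it by proving a bound for any number of lines. Our purpose is to give a simpler proof of that bound.

\begin{theorem}[Cohen]\label{main}
Let $S$ be a finite non-collinear set in the complex projective plane, covered by $m$ lines through a point $O$. If one of these lines contains more than $m-2$ points of $S\setminus\{O\}$, then $S$ has an ordinary line.
\end{theorem}

For $m\geq 4$ the number $m-2$ cannot be lowered. For $m=4$, take the Hesse configuration with $O$ one of its points. For $m\geq 5$, take the Fermat configuration with $n=m-2$ and with $O$ a corner of its triangle.

The only earlier proof we know is the one in \cite{C}, and we keep its outline. Cohen orders the complex numbers, uses extremal lines to define a graph on at most $m-1$ vertices, and shows that a cycle in this graph would be a simple polygon around which a certain sum telescopes to zero. The difficulty is to show that this sum cannot vanish. He puts the configuration in general position by two rotations and builds a piecewise linear convex function on $\CC$. He then determines this function near the edges of the graph, interprets the sum as an integral of its normal derivative, and applies Green's identity on each region of linearity. He reports having looked without success for a combinatorial substitute for this analysis.

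We replace all of these steps by the single inequality
\[
(k-k')(y-y')\preceq 0,
\]
where $\preceq$ is the lexicographic order, $k$ and $k'$ are the slopes of two extremal lines, and $y$ and $y'$ are coordinates of points on them. The inequality shows at once that the polygon is simple. Applied to the ends of horizontal and vertical chords, it also shows that the sum is nonzero. The only outside fact we use is the Jordan curve theorem for polygons, which \cite{C} uses as well.

\section{Proof of the theorem}

For $z,w\in\CC$, write $z\prec w$ if $\Re z<\Re w$, or if $\Re z=\Re w$ and $\Im z<\Im w$. This is a total order. Inequalities in it may be added, and may be multiplied by positive real numbers. The word \textit{least} always refers to this order.

\subsection{Setup and simplest case: three concurrent lines}\label{setup}

Since $S$ is not collinear, $m\geq 2$. Choose projective coordinates in which $O=[1:0:0]$ and the line with more than $m-2$ points of $S\setminus\{O\}$ is at infinity, and write $(x,y)$ for $[x:y:1]$. The points of $S\setminus\{O\}$ at infinity are then $[k:-1:0]$, where $k$ ranges over a set $K\subset\CC$ with $|K|\geq m-1$. The finite points of $S$ form a nonempty set $S'$, on which $y$ takes at most $m-1$ values. For each of these values, select the point of $S'$ with least $x$. Let $V$ be the set of selected points, so that $1\leq |V|\leq m-1$.

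For $k\in K$, let $d_k$ be the least value of $x+ky$ on $S'$, and let $L_k$ be the line $x+ky=d_k$. It passes through $[k:-1:0]$ and through at least one point of $S'$. Every point of $S'$ on $L_k$ belongs to $V$, since a point with the same $y$ and a smaller $x$ would give a smaller value of $x+ky$. Therefore
\begin{equation}\label{dichotomy}
\text{$L_k$ is ordinary, or $L_k$ contains two points of $V$.}
\end{equation}

As observed in \cite{C}, this already settles the case $m=3$. There $|V|\leq 2$, so at most one line contains two points of $V$, while there are at least two lines $L_k$. Theorem~\ref{three} follows, because a configuration on three concurrent lines is left with at most four points, and then it has an ordinary line.

\subsection{Proof of Theorem \ref{main}}

\subsubsection*{Constructing the graph}
For each $k\in K$ such that $L_k$ is not ordinary, choose two points of $V$ on $L_k$ and join them by an edge labelled $k$. Distinct lines share at most one point, so this defines a simple graph $G$ on $V$. We will show that $G$ has no cycle, using the following property of the lines $L_k$.

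\begin{lemma}\label{exchange}
If $(x,y)\in V\cap L_k$ and $(x',y')\in V\cap L_{k'}$, then $(k-k')(y-y')\preceq 0$.
\end{lemma}

\begin{proof}
Add the inequalities $x+ky\preceq x'+ky'$ and $x'+k'y'\preceq x+k'y$.
\end{proof}

\subsubsection*{A lemma on polygons}
We now work in the plane of the single complex variable $y$. Indices are read modulo $n$.

\begin{lemma}\label{polygon}
Let $n\geq 3$, let $y_1,\dots,y_n\in\CC$ be distinct, and let $k_1,\dots,k_n\in\CC$ be distinct. Let $E_j$ be the segment from $y_j$ to $y_{j+1}$, and put $e_j=y_{j+1}-y_j$. Suppose that $(k_a-k_b)(u-v)\preceq 0$ whenever $u$ is an endpoint of $E_a$ and $v$ is an endpoint of $E_b$. Then $\sum_j k_je_j\neq 0$.
\end{lemma}

\begin{proof}
Let $a\neq b$, $y\in E_a$ and $y'\in E_b$. Write $y=\sum_u\alpha_u u$ and $y'=\sum_v\beta_v v$ as convex combinations of the endpoints. Then
\[
(k_a-k_b)(y-y')=\sum_{u,v}\alpha_u\beta_v\,(k_a-k_b)(u-v).
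\]
Each term is $\preceq 0$, and a term of positive weight vanishes only if $u=v$. Hence
\begin{equation}\label{sides}
(k_a-k_b)(y-y')\prec 0\quad\text{unless $y=y'$ is an endpoint of both $E_a$ and $E_b$.}
\end{equation}
The left side is zero when $y=y'$, so two segments can meet only at a common endpoint. Thus the $E_j$ form a simple polygon. Reversing its direction only changes the sign of $\sum_j k_je_j$, so we may assume that its interior lies on the left of each side.

Cut the plane into strips by the horizontal lines through the vertices, and consider a strip of height $h$ crossed by the polygon (Figure~\ref{fig}). Read from left to right, the sides crossing it alternately begin and end a piece of the interior, so they point down, up, \dots, down, up. Pair each downward side $E_b$ with the next upward side $E_a$. If $y\in E_a$ and $y'\in E_b$ lie on the middle line of the strip, then $y-y'$ is a positive real number, so \eqref{sides} gives $k_a-k_b\prec 0$. Now $\Im e_j$ is the total height of the strips crossed by $E_j$, with a minus sign if $E_j$ points down. Summing over all strips and all pairs gives
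\begin{equation}\label{horizontal}
\sum_j k_j\Im e_j=\sum_{\text{strips}}\ \sum_{\text{pairs }(a,b)}h\,(k_a-k_b)\prec 0.
\end{equation}

Replacing every $y_j$ by $iy_j$ and every $k_j$ by $-ik_j$ preserves both the hypotheses and the orientation. So \eqref{horizontal} also holds for these numbers, where it reads $\sum_j(-ik_j)\Re e_j\prec 0$. Adding the two inequalities gives
\[
-i\sum_j k_je_j=\sum_j k_j\,(\Im e_j-i\Re e_j)\prec 0.\qedhere
\]
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.15,>=stealth]
\fill[black!10] (-0.7,1.1) rectangle (5.6,2.6);
\draw[dashed] (-0.7,1.1)--(5.6,1.1) (-0.7,2.6)--(5.6,2.6);
\draw[thick,->] (0,0)--(5,0.4);
\draw[thick,->] (5,0.4)--(4.4,3);
\draw[thick,->] (4.4,3)--(2.6,1.1);
\draw[thick,->] (2.6,1.1)--(0.8,2.6);
\draw[thick,->] (0.8,2.6)--(0,0);
\draw (0.569,1.85)--(1.7,1.85) (3.311,1.85)--(4.665,1.85);
\fill (0.569,1.85) circle (1.4pt) node[left] {$y'$};
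\fill (1.7,1.85) circle (1.4pt) node[above right] {$y$};
\node at (-0.15,0.6) {$E_b$};
\node at (1.75,1.38) {$E_a$};
\draw[<->] (5.4,1.1)--(5.4,2.6) node[midway,right] {$h$};
\end{tikzpicture}
\caption{A strip crossed by two pairs of sides. The left pair contributes $h(k_a-k_b)\prec 0$ to \eqref{horizontal}.}
\label{fig}
\end{figure}

\subsubsection*{The graph $G$ is acyclic}
Suppose that $(x_1,y_1),\dots,(x_n,y_n)$ is a cycle in $G$, and let $k_j$ be the label of the edge from $(x_j,y_j)$ to $(x_{j+1},y_{j+1})$. The $y_j$ are distinct by the choice of $V$, and the $k_j$ are distinct because no label is used twice. By Lemma~\ref{exchange}, these numbers satisfy the hypotheses of Lemma~\ref{polygon}. But both ends of the $j$th edge lie on $L_{k_j}$, so
\[
\sum_j k_j(y_{j+1}-y_j)=\sum_j(x_j-x_{j+1})=0,
\]
which contradicts that lemma.

Thus $G$ is a forest, and it has at most $|V|-1\leq m-2$ edges. Since $|K|\geq m-1$, some $k\in K$ labels no edge, and for this $k$ the line $L_k$ is ordinary. This proves Theorem~\ref{main}.\qed

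\begin{remark}
The construction in \S\ref{setup}, the graph $G$ and the telescoping sum are Cohen's, with the lexicographic order in place of his generic ordering by real part. Lemma~\ref{exchange} is the classical exchange step from the proof of the rearrangement inequality. In convex analysis the same step shows that subgradients are monotone \cite[\S24]{R}. Pairing the boundary points of a region along chords is also classical, and appears in textbook proofs of Green's theorem. What we add is that, with the exchange inequality, the pairing needs only the labels on the boundary. There is no function to construct or differentiate inside the polygon.
\end{remark}

\section{Conclusion}

The proof identifies where the ordinary lines are. If one of the concurrent lines carries $r\geq m-1$ points of $S\setminus\{O\}$, then at least $r-m+2$ of the $r$ lines $L_k$ are ordinary, and none of them passes through $O$. This count can also be read off from Cohen's argument.

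The covering by $m$ concurrent lines is used only to bound $|V|$. For lines that are not concurrent, many points of one line can be extremal as $k$ varies, and the same count is no longer available. Our argument therefore does not address the conjecture in \cite{C} on configurations covered by arbitrary lines.

\end{document}
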